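# Dynamic ultrametricity in the slowly cooled Sherrington–Kirkpatrick model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cugliandolo–Kurchan solution of the Sherrington–Kirkpatrick model rests on an *Ansatz* for the long-time dynamics. We study Ising spins with heat-bath dynamics just below the transition, at $T=1-\tau$, without any *Ansatz* and with the thermodynamic limit taken first. After a quench, the energy and the Edwards–Anderson parameter agree with Parisi's up to $O(\tau^5)$. Under slow cooling the free energy agrees up to $O(\tau^6)$, one order beyond the onset of replica symmetry breaking. We deduce that under slow cooling, to leading order in $\tau$, correlations are ultrametric and the memory integral obeys the fluctuation-dissipation law with $x(q)=2q$.

## 1. Introduction

The equilibrium theory of the Sherrington–Kirkpatrick (SK) model is by now largely rigorous. The free energy is given by Parisi's formula [3], and below the critical temperature the support of the order parameter is an interval [4,5].

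The dynamics is less well understood. The equations of Sompolinsky and Zippelius [6] describe an infinite system at finite times, so they concern the order of limits

$$\lim_{t\to\infty}\ \lim_{N\to\infty},$$

in which equilibration is not guaranteed. Cugliandolo and Kurchan solved them close to the transition [2], and reviewed the solution in [1]. One-time quantities were predicted to reach their Parisi values. Three correlations in the aging regime were predicted to satisfy

$$C_{13}=\min(C_{12},C_{23}), \tag{1}$$

and the integrated response to follow

$$T\chi(C)=1-q+q^2-C^2,\qquad C<q, \tag{2}$$

where $q$ is the Edwards–Anderson parameter. The derivation assumes separation of time-scales, weak ergodicity breaking, weak long-term memory and the existence of triangle relations.

Later derivations also need hypotheses. Franz, Mézard, Parisi and Peliti assume that perturbed systems equilibrate [7]. Kabashima assumes a hierarchy of time-scales [8]. Simulations have put weak ergodicity breaking itself in doubt [9].

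Rigorous results cover the mean-field equations at finite times [10], aging in the spherical two-spin model [11] and the threshold energy of pure spherical models at low temperature [12]. They also cover the inaccessibility of stable local optima [13] and annealing above the critical temperature [14]. We know of no proof of (1) or (2) for the SK model, under any thermal protocol.

In what follows we prove the ultrametric inequality behind (1), and an integrated form of (2), to leading order near the transition. The protocol is slow cooling, on times that do not grow with $N$. For a quench we prove the prediction for the energy and for $q$ through fourth order, and reduce the other two statements to the vanishing of one fifth-order coefficient.

## 2. The model and the results

The Hamiltonian is $H=-\sum_{i<j}J_{ij}\sigma_i\sigma_j$, with $\sigma_i=\pm1$. The $J_{ij}=J_{ji}$ are independent centred Gaussians of variance $1/N$, so that $T_c=1$. Put $h=J\sigma$ and $\vartheta_i=\tanh\beta h_i$. Spin $i$ flips at the heat-bath rate

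$$c_i=\tfrac12(1-\sigma_i\vartheta_i).$$

A *protocol* is a non-decreasing, piecewise continuous function $\beta(t)\le2$ that vanishes for $t<0$. At negative times the configuration is uniformly distributed.

The symbol $\mathbb E$ averages over the couplings, the noise and a uniformly chosen site, whose index we often drop. The associated $L^2$ norm is $\|\cdot\|_2$. Let $C(t,s)=\mathbb E\,\sigma(t)\sigma(s)$, and let $R(t,s)$ be the linear response of a spin to its own field. The memory integral is

$$\mathcal M(t,t')=\int_0^tR(t,s)\,C(s,t')\,ds .$$

Write $E=-\mathbb EH/N$. Let $S$ be the mean entropy per spin of the law of $\sigma(t)$ at fixed $J$, and set $F=\beta E+S$. Stars denote equilibrium values. Then $\Delta=F_*-F$ is the relative entropy per spin with respect to the Gibbs measure.

We always take $N\to\infty$ first, at fixed protocol and times. We pass to subsequences freely, and the results hold for every limit point.

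*Quiet times.* Let $p_i$ be the conditional mean of $\sigma_i$ given $J$ and the other spins. Differentiating $F$ at finite $N$ gives the dissipation

$$\pi(dt):=dF-E\,d\beta=\mathbb E\big[(\vartheta-p)(\operatorname{artanh}\vartheta-\operatorname{artanh}p)\big]dt\ \ge\ \mathbb E(\vartheta-p)^2dt. \tag{3}$$

Its total mass is bounded by an absolute constant.

A sequence of protocols and times $t_n$ is *quiet* if $\beta(t_n)$ converges and, for every $L$, both the dissipation and the variation of $\beta$ on $[t_n-L,t_n+L]$ tend to zero. For a fixed protocol, every sequence $t_n\to\infty$ is quiet. For any protocol, the times with $\pi([t-L,t+L])>\varepsilon$ have Lebesgue measure $O(L/\varepsilon)$. Under slow cooling all but a vanishing fraction of times are therefore quiet.

For quiet sequences $t^a_n,t_n^b$ in the same protocols, we average out the fast fluctuations:

$$C_{ab}=\lim_{L\to\infty}\lim_{n\to\infty}\frac1{L^2}\int_0^L\!\!\int_0^LC(t_n^a+s,t_n^b+s')\,ds\,ds' .$$

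We define $\mathcal M_{ab}$ in the same way. The Edwards–Anderson parameter is $q=C_{aa}$.

**Theorem.** *There are absolute constants $K,\tau_0>0$ such that the following hold for $0<\tau<\tau_0$.*

*i. Along any quiet sequence with limiting temperature $1-\tau$, in particular at long times after a quench,*

$$|q-q_*|+|E-E_*|\le K\tau^5 .$$

*ii. For protocols with $\beta\le1/(1-\tau)$ and Lipschitz constants $r_n\to0$,*

$$\limsup_n\ \sup_t\ \Delta(t)\le K\tau^6 .$$

*iii. Take three quiet sequences, in any time order, with temperatures at least $1-\tau$. Suppose that $\limsup\Delta\le\theta\tau^5$ along each of them, where $\tau\le\theta\le1$. Then*

$$|C_{13}|\ge\min(|C_{12}|,|C_{23}|)-K\theta^{1/18}\tau, \tag{4}$$

$$\big|\mathcal M_{ab}-C_{ab}+\tfrac13C_{ab}^3\big|\le K\theta^{1/18}\tau^3. \tag{5}$$

By *ii*, slow cooling gives (4) and (5) with $\theta=O(\tau)$ and no further hypothesis. Correlations are of order $\tau$, so the errors vanish on the relevant scales. For comparison, replica symmetry breaking first affects $F_*$ at order $\tau^5$ and $E_*$ at order $\tau^4$ [15].

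## 3. Analytic solution

Sections 3.1–3.4 hold at every temperature. Constants there may depend on the length of the time interval considered, but never on $N$.

### 3.1 Generic properties

*Gradient bound.* We may assume $\|J\|\le3$, which fails with exponentially small probability. Let $\partial_kf$ be half the difference between the values of $f$ at $\sigma_k=1$ and $\sigma_k=-1$. The generator is $\mathcal Lf=\sum_j(\vartheta_j-\sigma_j)\partial_jf$, and $P_{s,t}$ denotes the propagator. For $w=\nabla f$ the product rule gives

$$\mathcal L|w|^2-2w\cdot\nabla\mathcal Lf=2|w|^2+4\sum_{j,k}c_j(\partial_jw_k)^2-2\sum_{j,k}w_k(\partial_k\vartheta_j)(w_j-2\sigma_k\partial_jw_k).$$

Put $v_j=1-\vartheta_j^2=4c_j(1-c_j)$. The matrix $\partial_k\vartheta_j=\beta v_jJ_{jk}+O(J_{jk}^2)$ has bounded operator norm. Also $|\partial_k\vartheta_j|\le K|J_{jk}|c_j$, so the sum of squares absorbs the cross term in $\partial_jw_k$ at a cost $K|w|^2$.

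The right-hand side is thus at least $-K|w|^2$. Differentiating $P_{s,u}|\nabla P_{u,t}f|^2$ in $u$, as in Bakry and Émery [16], gives

$$|\nabla P_{s,t}f|^2\le e^{K(t-s)}P_{s,t}|\nabla f|^2. \tag{6}$$

Call a map $f:\{\pm1\}^N\to\mathbb R^N$ *regular* if its entries and the operator norm of its Jacobian are uniformly bounded. An example is $f_j=\Psi(\sigma_j,h_j)$, with $\Psi$ and its derivatives bounded. Regularity is preserved by entrywise products and smooth functions and, by (6), by propagation. Integrating the quadratic variation of the Doob martingale gives

$$\operatorname{Var}\big(y\cdot f(\sigma(t))\,\big|\,\sigma(s),J\big)\le K|y|^2,\qquad y\in\mathbb R^N. \tag{7}$$

*Self-averaging.* Clones share $J$ and the history up to some time, and then receive independent noises. Consider $O=N^{-1}\sum_j\prod_lf^l_j$, with regular maps evaluated at finitely many points of a tree of clones.

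Remove these points one at a time, starting from the leaves. At each step (7) lets us replace $O$ by its conditional mean, which has the same form. Together with the Poincaré inequality for the uniform initial law, this gives $\operatorname{Var}(O|J)=O(1/N)$.

The derivative of the log-likelihood with respect to a field on site $j$ is $\beta\,d\nu_j$, where $\nu_j$ is the martingale

$$d\nu_j=(1-c_j)\,[\,d\sigma_j-(\vartheta_j-\sigma_j)\,ds\,].$$

In particular $R(t,s)\,ds=\beta\,\mathbb E[\sigma(t)\,d\nu(s)]$ and $|R|\le\beta$.

Vary $\sqrt NJ$ in a direction $B$ of unit Frobenius norm. The score $N^{-1/2}\sum_j\int\beta(B\sigma)_j\,d\nu_j$ has variance $O(1)$. For local $f^l_j=\Psi^l(\sigma_j,h_j)$, the explicit derivative of $O$ is $O(N^{-1/2})$. Hence $\mathbb E[O|J]$ is $O(N^{-1/2})$-Lipschitz, and it concentrates.

Site averages involving $\nu_j$ concentrate as well, because $\nu_j$ is approximated in $L^2$ by Riemann sums of regular maps. So do those involving conditional means, which are $L^2$ limits of averages over clones.

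*The single-spin process.* On any finite tree of clones, the limiting law of $(\sigma_i,h_i)$ is that of a heat-bath spin in the field

$$h(t)=z(t)+\int_0^tR(t,s)\sigma(s)\,ds, \tag{8}$$

where $z$ is centred Gaussian with the same covariance as $\sigma$. This is the usual mean-field equation [6,10]. We include the cavity argument because we need clones and a varying temperature.

Fix the path $\omega$ of a spin labelled $0$. The joint law is the likelihood of $\omega$ in the field $h_0$, times the law of the other spins in the external fields $J_{0j}\omega(s)$. The log-rates have bounded derivatives in the field. The log-density of the second factor with respect to the cavity system is therefore

$$\sum_jJ_{0j}\zeta_j-\frac1{2N}\sum_j\zeta_j^2+o(1),\qquad \zeta_j=\int\beta\,\omega\,d\nu_j .$$

We used that the second derivative at site $j$ differs from $-\zeta_j^2$ by a martingale, and that these martingales are orthogonal.

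Given the cavity trajectory, $h_0(\cdot)$ and $\sum_jJ_{0j}\zeta_j$ are jointly Gaussian. The tilt preserves the covariance of $h_0$ and shifts its mean by $N^{-1}\sum_j\sigma_j(t)\zeta_j\to\int R\,\omega$. By contiguity, the cavity and full systems have the same limiting $C$ and $R$. The fields are uniformly mean-square continuous in time, so the likelihood of $\omega$ passes to the limit. This proves (8).

Let $\Psi$ depend on $(\sigma,h)$ at finitely many points $b$ of the tree. Gaussian integration by parts at fixed spin path gives

$$\mathbb E[z^a\Psi]=\sum_bC^{ab}\,\mathbb E\,\partial_{h^b}\Psi+\mathbb E\Big[\Psi\int\beta\,C^{as}\,d\nu(s)\Big], \tag{9}$$

where the integral runs over the tree. Taking for $\Psi$ a single spin yields

$$\mathbb E[\sigma^ah^b]=\mathbb E[\sigma^az^b]+\mathbb E[\sigma^bz^a],\qquad \mathcal M(t,t')=\mathbb E[\sigma(t)z(t')]. \tag{10}$$

### 3.2 Quasi-equilibrium within a trap

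Take a quiet sequence and move the origin of time to $t_n$. The idea that small dissipation enforces local equilibrium comes from [17,18].

Put $\epsilon(t)=\|\vartheta-p\|_2$. By (3), its integral over any fixed window tends to zero. If $\phi_i$ does not depend on $\sigma_i$, then

$$|\mathbb E(\sigma_i-\vartheta_i)\phi_i|\le\epsilon\|\phi\|_2. \tag{11}$$

By Duhamel's formula and (6), the propagator acting on regular maps may be replaced by the semigroup $P_s$ at the limiting temperature.

*Stationarity and reversibility.* Write $f_j=f_j^{(k)}+(\sigma_k-\vartheta_k)\partial_kf_j$, where $f^{(k)}$ is the heat-bath average over $\sigma_k$. For regular $f,g$, the numbers $\sum_jf_j^{(k)}\partial_kg_j$ have bounded mean square over $k$. Then (11) gives

$$\mathbb E[f\,\mathcal Lg]=-\frac1N\sum_{j,k}\mathbb E\big[(\sigma_k-\vartheta_k)^2\,\partial_kf_j\,\partial_kg_j\big]+O(\epsilon).$$

The choice $f=1$ shows that the limiting process is stationary. The symmetry in $f,g$ shows that $P_s$ is symmetric in the limit.

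For a local observable $\Psi(\sigma,h)$, the autocorrelation at lag $s+s'$ is thus $\mathbb E[P_s\Psi\,P_{s'}\Psi]$. By the Bernstein–Widder theorem it is completely monotone. Consequently $P_L\Psi$ and the time average of $\Psi$ converge in $L^2$, as $L\to\infty$, to the same time-independent random variable $\langle\Psi\rangle$.

This defines a random probability law for $(\sigma,h)$, the *trap average*. The field itself is covered, since $P_Lh=JP_L\sigma$. Set

$$m=\langle\sigma\rangle,\qquad q=\mathbb Em^2,\qquad\chi=\beta(1-q),\qquad\eta=\langle h\rangle-\chi m .$$

The stationary correlation $C_{st}(s)$ decreases to $q$. Since $\partial_LP_L\sigma=P_L(\vartheta-\sigma)$, we have $m=\langle\vartheta\rangle$. In particular $|m|<1$.

*Fluctuation-dissipation theorem.* Let $\Phi$ be a bounded function of the configuration at time $L$, and let $\psi=P_{u,L}\Phi$. Then

$$\mathbb E[\Phi\,d\nu_i(u)]=\mathbb E[v_i\partial_i\psi]\,du,\qquad \mathbb E[\Phi\,d\sigma_i(u)]=\mathbb E[v_i\partial_i\psi+(\vartheta_i-\sigma_i)\psi^{(i)}]\,du .$$

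By (11) the two agree in the limit:

$$\mathbb E[\Phi\,d\nu]=\mathbb E[\Phi\,d\sigma],\qquad R(L,s)\,ds=\beta\,d_sC_{st}(L-s). \tag{12}$$

*TAP equations.* Let $W$ be a bounded smooth function of finitely many trap averages. It can be approximated in $L^2$ by a function of clones launched at time $0$, and also by a function of the configuration at time $L$.

Launch two further clones at time $0$. The variable $z^1(L)-z^2(L)$ is uncorrelated with $z$ on the common past and on the clones that define $W$. Its covariance with $z^1(s)$ is

$$\kappa(s)=C_{st}(L-s)-C_{st}(L+s).$$

Let $\Psi$ be smooth and compactly supported. Evaluate it on clone 1 at time $L$, and put $G_a(s)=\mathbb E[W\Psi\sigma^a(s)]$. Equations (8), (9) and (12) give

$$\mathbb E[W\Psi\,(h^1-h^2)(L)]=\kappa(L)\,\mathbb E[W\partial_h\Psi]+\beta\int_0^L\kappa\,dG_1+\beta\int_0^L(G_1-G_2)\,d_sC_{st}(L-s).$$

After an integration by parts, the last two terms become

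$$\beta\kappa(L)G_1(L)+\beta\int_0^LG_1\,d_sC_{st}(L+s)-\beta\int_0^LG_2\,d_sC_{st}(L-s).$$

Now let $L\to\infty$. The middle term vanishes, $\kappa(L)\to1-q$, and $G_2\to\mathbb E[Wm\langle\Psi\rangle]$ uniformly. Since $W$ is arbitrary, almost surely

$$\langle(h-\eta-\chi\sigma)\Psi\rangle=(1-q)\langle\partial_h\Psi\rangle .$$

Thus, given $\sigma$, the field in a trap is Gaussian with mean $\eta+\chi\sigma$ and variance $1-q$. The condition $\langle\sigma\rangle=\langle\vartheta\rangle$ fixes the relative weight of $\sigma=\pm1$. It is met by the law proportional to $\exp[\beta\sigma h-(h-\eta)^2/2(1-q)]$. Hence

$$m=\tanh\beta\eta,\qquad \mathbb E[\langle\sigma h\rangle-m\langle h\rangle]=\chi(1-q),\qquad E=\tfrac12(\mathbb E[\eta m]+\chi). \tag{13}$$

*Stability.* Let clones 1 and 2 separate at time $0$, and let clone 3 leave at time $-L'$. Apply (9) to $\mathbb E[\sigma^1(L)(z^2(L)-z^3(L))]$.

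The left-hand side is the covariance of two increments of conditional means. Each has variance at most $C_{st}(2L)-q$, so this number bounds the left-hand side.

On the right, the covariance kernel vanishes before $-L'$ and is non-negative afterwards. On $[0,L]$ it equals $C_{st}(L+s)-C_{st}(L+s+2L')$. Using (12) and letting $L'\to\infty$, we get

$$\beta\,(1-C_{st}(L))\,(C_{st}(2L)-q)\le C_{st}(2L)-q .$$

Complete monotonicity and $q<1$ imply $C_{st}(2L)>q$. Therefore

$$\chi\le1. \tag{14}$$

### 3.3 Aging regime

We describe slow variables by how much of them is already decided by the past. The use of branching copies follows Huang and Sellke [13,19].

For a quiet sequence $t_n^a$, let $M_u^a$ and $Z_u^a$ be the conditional means of $\sigma(t_n^a+L_n)$ and $z(t^a_n+L_n)$, given $J$ and the history up to $\min(u,t_n^a)$. Choose $L_n\to\infty$ slowly enough that the final value of $M^a$ converges to $m^a$. Put

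$$Q_{ab}(u)=\mathbb EM_u^aM_u^b,\qquad s_a=Q_{aa}.$$

These functions are continuous by (6). They vanish as $u\to-\infty$, by spin-reversal symmetry and mixing at $\beta=0$. Approximating conditional means by clones shows that the $Z_u^a$ are jointly Gaussian, with the same covariances as the $M_u^a$.

Reparametrise $u$ by $\sum_as_a$ and let $n\to\infty$. The processes are bounded in $L^2$, so their limits are martingales in a common filtration, starting from zero.

A Gaussian martingale with continuous covariance is continuous and has a deterministic bracket. Thus $d[Z^a,Z^b]=dQ_{ab}$. By Lévy's theorem, $Z^a$ is a standard Brownian motion in the parameter $s=s_a\in[0,q]$.

The linear isometry $\sigma\mapsto z$ sends time averages to time averages. With $Z^b$ denoting the final value, (10) therefore gives

$$C_{ab}=\mathbb E[m^am^b],\qquad\mathcal M_{ab}=\mathbb E[m^aZ^b],\qquad\mathbb E[M_s(\eta+\chi m)]=2\,\mathbb E[M_sZ_s]. \tag{15}$$

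*Marginality.* Suppose $q>0$. For $s<q$ put $\delta=m-M_s$ and $\zeta=Z_q-Z_s$. Both have variance $q-s$, and $\zeta$ is independent of the past at level $s$. Define

$$\hat v=\frac{\beta\,(m-M_s)}{\operatorname{artanh}m-\operatorname{artanh}M_s}\in(0,\beta],$$

by continuity where $m=M_s$. Since $\delta$ has zero conditional mean, (13) and (15) give

$$\mathbb E[\delta^2/\hat v]+\chi(q-s)=2\,\mathbb E[\delta\zeta].$$

Equivalently,

$$\mathbb E\big[(\delta-\hat v\zeta)^2/\hat v\big]=\mathbb E[\hat v\zeta^2]-\chi(q-s).$$

As $s\uparrow q$, the bounded variable $\hat v-\beta(1-M_s^2)$ tends to zero in probability. The right-hand side is then $o(q-s)$. It follows that $\|\delta\|_2^2=\|\hat v\zeta\|_2^2+o(q-s)$, which means

$$\mathbb E(1-m^2)^2=T^2. \tag{16}$$

For $T\ge1$, equation (16) is impossible, so $q=0$ and $E=\beta/2=E_*$. For $T=1-\tau<1$, (14) forces $q>0$. Together with (16) it gives

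$$\tau\le q\le2\tau,\qquad T\le\chi\le1. \tag{17}$$

### 3.4 Entropy

Let $D$ denote relative entropy and $\gamma_q$ the centred Gaussian law of variance $q$. Let $S_1(m)$ be the entropy of a spin of mean $m$. For $q>0$ define

$$b=\frac{\mathbb E[\eta m]}q-\chi,\qquad\Sigma=\frac{b^2}4-D(\operatorname{law}\eta\,\|\,\gamma_q).$$

We show that

$$\Sigma\ge0,\qquad S\le\mathbb ES_1(m)-\tfrac14\chi^2+\Sigma. \tag{18}$$

The quantity $\Sigma$ is a form of the Bray–Moore complexity [20]. The replica argument in the last step follows the idea of [21].

Let $\sigma^0=\sigma(t_n)$ and $\sigma=\sigma(t_n+L)$. Consider the vectors $m_L=\mathbb E[\sigma|\sigma^0,J]$ and $\eta_L=(J-\chi)m_L$. Write $g(y)_i=\tanh\beta y_i$ and

$$\Gamma(y)=y+(\chi-J)g(y).$$

By (13), $\mathbb E|\Gamma(\eta_L)|^2/N\to0$. The Jacobian of $\Gamma$ at $\eta_L$ is $A=1+\beta(\chi-J)V$, with $V=\operatorname{diag}(1-g(\eta_L)^2)$. With $\xi$ an independent standard Gaussian vector, set

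$$Y=\eta_L+\varepsilon\,(A^{\mathsf T}A+\rho^2)^{-1/2}\xi .$$

We take $N,n,L\to\infty$ in that order, then $\varepsilon\to0$, then $\rho\to0$. Taylor's formula gives $\mathbb E|\Gamma(Y)|^2\le N\varepsilon^2(1+o(1))$.

Write $\mathcal H$ for entropy, discrete or differential, and $\mathcal I$ for mutual information. Since $S$ is asymptotically constant on the window, data processing gives

$$NS\le\mathcal I(\sigma^0;Y|J)+\mathcal H(\sigma|Y,J)+o(N). \tag{19}$$

*The determinant.* We first prove

$$\frac1{2N}\,\mathbb E\log\det(A^{\mathsf T}A+\rho^2)\le\frac{\chi^2}2+o(1). \tag{20}$$

Put $B=1+\beta V^{1/2}(\chi-J)V^{1/2}$. Then $\det A=\det B$ and

$$A^{-1}=1-\beta(\chi-J)V^{1/2}B^{-1}V^{1/2}.$$

The ordered singular values of $A$ are therefore at least a constant times those of $B$. After rescaling $\rho$, it suffices to prove (20) for $B$.

The function $N^{-1}\log\det(B^2+\rho^2)$ has Gaussian concentration in $J$ at speed $N^2$. A union bound over $e^{O(N)}$ grid values lets us treat $V$ as deterministic and positive, with $\beta\operatorname{tr}V/N$ arbitrarily close to $\chi$. The Sudakov–Fernique inequality then gives $J-(\beta V)^{-1}\le\chi+o(1)$, so $B\ge-o(1)$. We may thus replace $(B^2+\rho^2)^{1/2}$ by $B+\rho$.

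By Pastur's formula for a diagonal matrix plus a Wigner matrix [22], $N^{-1}\log\det(B+\rho)$ converges to $\varphi(\alpha_0)$. Here

$$\varphi(\alpha)=\mathbb E\log\big(1+\rho+\beta V_{ii}(\chi-\alpha)\big)+\alpha^2/2,$$

and $\alpha_0$ is the smallest positive zero of $\varphi'$. The function $\varphi'$ is concave, negative at $0$ and positive at $\chi$. Hence $\varphi(\alpha_0)\le\varphi(\chi)=\log(1+\rho)+\chi^2/2$, which proves (20).

*The number of traps.* Take a bounded continuous $f$ such that $e^f\gamma_q$ is a probability density. Let primes refer to an independent copy of $J$, and define

$$\mathcal Q_J(y)=\prod_i(e^f\gamma_q)(y_i)\ \frac{e^{-|\Gamma(y)|^2/2\varepsilon^2}}{\mathbb E'e^{-|\Gamma'(y)|^2/2\varepsilon^2}} .$$

Since $\mathbb E\int\mathcal Q_J=1$, we have $\mathcal H(Y|J)\le-\mathbb E\log\mathcal Q_J(Y)$.

The denominator is $(2\pi\varepsilon^2)^{N/2}$ times the density of $J'g+\varepsilon\xi$ at $y+\chi g$. This Gaussian vector has covariance $(|g|^2/N+\varepsilon^2)1+gg^{\mathsf T}/N+O(1/N)$. Also,

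$$\mathcal H(Y|\sigma^0,J)=\tfrac N2\log(2\pi e\varepsilon^2)-\tfrac12\mathbb E\log\det(A^{\mathsf T}A+\rho^2).$$

Subtracting, and using (20) and self-averaging, we obtain

$$\frac{\mathcal I(\sigma^0;Y|J)}N\le\frac{\chi^2}2-\frac{\mathbb E[2\chi\eta m+\chi^2m^2]}{2q}+\frac{(\mathbb E[\eta m]+\chi q)^2}{4q^2}-\mathbb Ef(\eta)+o(1).$$

The first three terms add up to $b^2/4$. The supremum of $\mathbb Ef(\eta)$ is $D(\operatorname{law}\eta\|\gamma_q)$. So the first term of (19) is at most $N(\Sigma+o(1))$, and in particular $\Sigma\ge0$.

*The entropy of a trap.* Draw $\ell=\lceil1/\varepsilon\rceil$ independent copies $\sigma^a$ of $\sigma$ given $(Y,J)$, and put $\delta^a=\sigma^a-g(Y)$. Each copy comes with its own $m_L$, whose mean-square distance per site from $g(Y)$ is $O(\varepsilon^2/\rho^2)$. By (7),

$$\mathbb E(\delta^a\cdot\delta^b/N)^2=O(\varepsilon^2/\rho^2),\qquad a\ne b .$$

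Moreover $|\delta^a|^2/N\to1-q$ and, by (13), $\mathbb E\,\delta^a\cdot J\delta^a/N\to\chi(1-q)$.

Apply the Donsker–Varadhan inequality with the test function $\frac\beta2\sum_a\delta^a\cdot J\delta^a$:

$$\mathcal I(\sigma^1,\dots,\sigma^\ell,Y;J)\ge\frac\beta2\sum_a\mathbb E\,\delta^a\cdot J\delta^a-\frac{\beta^2}{4N}\sum_{a,b}\mathbb E(\delta^a\cdot\delta^b)^2=\ell N\Big(\frac{\chi^2}4+o(1)\Big).$$

On the other hand, $\mathcal I(Y;J)\le\mathcal H(Y)-\mathcal H(Y|\sigma^0,J)=O(N\log(1/\varepsilon))=o(\ell N)$. Subadditivity over sites gives $\mathcal H(\sigma^a|Y)\le N(\mathbb ES_1(m)+o(1))$. Hence

$$\ell\,\mathcal H(\sigma|Y,J)=\mathcal H(\sigma^1,\dots,\sigma^\ell|Y)-\mathcal I(\sigma^1,\dots,\sigma^\ell;J|Y)\le\ell N\big(\mathbb ES_1(m)-\tfrac14\chi^2+o(1)\big).$$

Inserting both bounds in (19) proves (18).

### 3.5 One-time quantities close to the transition

From now on $T=1-\tau$ with $\tau$ small, and constants are absolute.

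*The local fields are nearly Gaussian.* Put $y=\beta\eta$. Let $\gamma$ be a centred Gaussian law with variance of order $\tau$, and suppose $k=D(\operatorname{law}y\|\gamma)=O(\tau^2)$. If $|f(y)|\le K\min(y^2,y^4)$, then

$$\mathbb Ef(y)=\int f\,d\gamma+O(\tau^2\sqrt k). \tag{21}$$

Indeed, for $|\lambda|$ below a small multiple of $\tau$, the centred log-Laplace transform of $\lambda f/\tau^2$ under $\gamma$ is $O(\lambda^2)$. The Donsker–Varadhan inequality with $|\lambda|$ proportional to $\sqrt k$ gives (21).

We now bootstrap. We have $\mathbb E[\eta m]\ge Tq$, while (15) and Cauchy–Schwarz give $\mathbb E[\eta m]+\chi q\le2q$. With (17) this yields $|b|\le2\tau$. Since $\Sigma\ge0$, we get $D(\operatorname{law}\eta\|\gamma_q)\le\tau^2$.

Equation (21) now gives $\mathbb Em^4=3q^2+O(\tau^3)$ and $\mathbb E[ym]=q+q^2+O(\tau^3)$. Using (16),

$$q=\tau+\tau^2+O(\tau^3),\qquad\chi=1+O(\tau^2),\qquad b=O(\tau^2).$$

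Next write $\mathbb E\eta^2=q(1+a)$. Let $k$ be the relative entropy of $y$ with respect to the centred Gaussian with the same second moment. Then

$$\Sigma=\tfrac14b^2-k-\tfrac12\big(a-\log(1+a)\big)\ge0,$$

so $a=O(\tau^2)$ and $k=O(\tau^4)$.

For Gaussian $y$ one has $\mathbb E[y\tanh y]=\mathbb Ey^2\,\mathbb E(1-\tanh^2y)$. Applying (21) to $y\tanh y-y^2$ and $\tanh^2y-y^2$ therefore gives $b=\chi a+O(\tau\sqrt k)$. Hence

$$0\le\Sigma=-k+O(\tau^3\sqrt k+\tau^6),$$

and we conclude that

$$k=O(\tau^6),\qquad\Sigma=O(\tau^6). \tag{22}$$

*The equilibrium solution.* Let $x(s)$ be the distribution function of the Parisi measure. With primes denoting $y$-derivatives, let $\Phi$ solve

$$\partial_s\Phi+\tfrac{\beta^2}2(\Phi''+x\Phi'^2)=0,\qquad\Phi(1,y)=\log2\cosh y .$$

Let $dX^*=\beta\,dZ+\beta^2x\,\Phi'(s,X^*)\,ds$, with $X^*_0=0$. We use the following results.

- $F_*=\Phi(0,0)-\frac{\beta^2}2\int_0^1sx\,ds$ [3], and $E_*=\partial_\beta F_*=\beta\int_0^1sx\,ds$ [23].
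- The $y$-derivatives of $\Phi$ are bounded, and $\mathbb E\,\Phi'(s,X_s^*)^2=s$ on the support of the Parisi measure [24].
- That support is an interval $[0,q_*]$ with $q_*>0$ [4,5].

Differentiating $\mathbb E\Phi'^2=s$ twice with Itô's formula gives

$$\beta^2\,\mathbb E\Phi''^2=1,\qquad x=\frac{\mathbb E\Phi'''^2}{2\,\mathbb E\Phi''^3},\qquad s<q_* .$$

For $s\ge q_*$ we have $\Phi=\log2\cosh y+\beta^2(1-s)/2$. Thus $y_*=X^*_{q_*}$ and $m_*=\tanh y_*$ satisfy (16), and $q_*$ is of order $\tau$.

For $s\le q_*$, the equation and the parity of $\Phi$ give

$$\Phi'=y+O(\tau|y|+|y|^3),\qquad\Phi''=1+O(\tau+y^2),\qquad\Phi'''=-2y+O(\tau|y|+|y|^3).$$

Since $\mathbb E(X^*_s)^2=s(1+O(\tau))$ and $\mathbb E(X_s^*)^{2j}=O(s^j)$, it follows that

$$x(s)=2s\,(1+O(\tau)),\qquad s<q_* . \tag{23}$$

Compare $X^*$ with the Gaussian diffusion whose drift is $\beta^2x(s)y$. By Girsanov's theorem the relative entropy is

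$$\tfrac{\beta^2}2\int_0^{q_*}x^2\,\mathbb E(\Phi'-X^*)^2\,ds=O(\tau^6).$$

So $y_*$ also satisfies $k=O(\tau^6)$.

Finally, Itô's formula gives $\mathbb E\Phi''=1-q_*+\int_s^{q_*}x$, and then

$$\mathbb E[y_*m_*]=\beta^2q_*(1-q_*)+2\beta^2\int_0^{q_*}sx\,ds .$$

Thus $E_*$ is given by the last formula in (13), with $\eta=Ty_*$.

*Proof of i.* By (21) and (22), the means of $\tanh^2y$, $\tanh^4y$ and $y\tanh y$ equal their Gaussian values up to $O(\tau^5)$. The same holds for $y_*$.

The Gaussian mean of $(1-\tanh^2y)^2$ has derivative $-2+O(\tau)$ with respect to the variance. Both laws satisfy (16), so their second moments agree up to $O(\tau^5)$. Hence so do their values of $q$ and, by (13), of $E$. ∎

*Proof of ii.* By (3), $d\Delta\le(E_*-E)\,d\beta$, and $\Delta(0)=0$.

Choose $L_n\to\infty$ and $\varepsilon_n\to0$ with $r_nL_n/\varepsilon_n\to0$. The times with $\pi([t-L_n,t+L_n])>\varepsilon_n$ have $d\beta$-measure $o(1)$. Every sequence of the remaining times has a quiet subsequence.

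On the remaining times, therefore, $E_*-E$ is uniformly $o(1)$ for $\beta\le1$, and at most $K\tau^5+o(1)$ for $\beta>1$. The second range has length $O(\tau)$, and integration gives the claim. ∎

### 3.6 Correlation scales

We now assume the hypotheses of *iii*. If one of the temperatures is at least 1, its martingales vanish and (25) below is trivial. Otherwise the preceding estimates apply, with errors bounded in terms of the common $\tau$.

*The magnetisation is an explicit function of the noise.* We use the stochastic-control form of Parisi's formula [25]. Drive the equilibrium drift with the dynamic martingale:

$$X_s=\beta Z_s+\beta^2\int_0^sx(s')M_{s'}\,ds' .$$

Itô's formula gives

$$\mathbb E\Phi(q,X_q)=\Phi(0,0)+\frac{\beta^2}2\int_0^qx\,\mathbb E\big[M_s^2-(M_s-\Phi')^2\big]ds\le\Phi(0,0)+\frac{\beta^2}2\int_0^qsx\,ds .$$

The Parisi equation and part *i* give

$$\Phi(q,y)=\log2\cosh y+\tfrac{\beta^2}2(1-q)+O\big(\tau^5(\tau+y^2)\big),\qquad\int_q^1sx\,ds=\tfrac12(1-q^2)+O(\tau^6).$$

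Pinsker's inequality reads

$$\log2\cosh X\ge mX+S_1(m)+\tfrac12(m-\tanh X)^2 .$$

Also $\mathbb E[mX_q]=\beta\,\mathbb E[mZ_q]+\beta^2\int_0^qsx\,ds$. Combining these relations,

$$\beta\,\mathbb E[mZ_q]+\mathbb ES_1(m)+\tfrac14\chi^2+\tfrac12\|m-\tanh X_q\|_2^2\le F_*+O(\tau^6).$$

By (13) and (15), $E=\mathbb E[mZ_q]+\chi(1-q)/2$. By (18), the first three terms above are therefore at least $F-\Sigma$. With (22) we obtain

$$\|m-\tanh X_q\|_2^2\le2\Delta+O(\tau^6)=O(\theta\tau^5). \tag{24}$$

Remainders in the next expansions are measured in $L^2$. First, (24) gives $m=Z_q+O(\tau^{3/2})$, and hence $M_s=Z_s+O(\tau^{3/2})$. By (23),

$$\tanh X_q=\tanh\beta Z_q+\int_0^q(q^2-s^2)\,dZ_s+O(\tau^{7/2}).$$

Expanding $\tanh\beta Z_q$ in Wick powers, we find a constant $\kappa_0=1+O(\tau)$ such that

$$m=\int_0^q(\kappa_0-s^2)\,dZ_s-\tfrac13\,{:}Z_q^3{:}+\Xi+O(\theta^{1/2}\tau^{5/2}).$$

Here $\Xi$ is a series of Wick powers of $Z_q$ of degree at least three, with norm $O(q^{5/2})$.

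The first three terms have squared norm

$$\kappa_0^2q-\tfrac23q^3+\tfrac23q^3+O(q^4).$$

Since $\|m\|_2^2=q$, we may set $\kappa_0=1$ within the stated error:

$$m=\int_0^q(1-s^2)\,dZ_s-\tfrac13\,{:}Z_q^3{:}+\Xi+O(\theta^{1/2}\tau^{5/2}). \tag{25}$$

*Two martingales first coincide up to sign, then separate.* Take conditional means in (25) for two labels $a,b$, and write $Q=Q_{ab}$. Different Wiener chaoses are orthogonal, so

$$Q(u)=\int_0^u(1-s_a^2)(1-s_b^2)\,dQ+\tfrac23Q(u)^3+O(\theta^{1/2}\tau^3).$$

The total variation of $Q$ is $O(\tau)$, because $|dQ|\le(ds_a+ds_b)/2$. Hence, uniformly in $u$,

$$\int_0^uw\,dQ=O(\theta^{1/2}\tau^3),\qquad w=(s_a-s_b)^2+2(s_as_b-Q^2). \tag{26}$$

Both terms of $w$ are non-negative, and its total variation is $O(\tau^2)$.

Put $\lambda=\theta^{1/18}$, and let $u_{ab}$ be the last $u$ at which $w\le\lambda^4\tau^2$. After $u_{ab}$, the supremum and the total variation of $1/w$ are $O(\lambda^{-8}\tau^{-2})$. Integrating (26) by parts against $1/w$ gives

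$$Q_{ab}(u)=C_{ab}+O(\lambda\tau),\qquad u\ge u_{ab}. \tag{27}$$

At $u_{ab}$, both $s_a$ and $s_b$ equal $|Q|+O(\lambda^2\tau)$. For one choice of sign, $\|M^a\mp M^b\|_2^2=O(\lambda^2\tau)$ there. The norm of a martingale is non-decreasing, so

$$\|M_u^a\mp M_u^b\|_2=O(\lambda\sqrt\tau),\qquad u\le u_{ab}. \tag{28}$$

In particular, $|C_{ab}|$ equals both $s_a(u_{ab})$ and $s_b(u_{ab})$ up to $O(\lambda\tau)$. Also $|Q_{ab}(u)|\le|C_{ab}|+O(\lambda\tau)$ for every $u$. This follows from Cauchy–Schwarz before $u_{ab}$, and from (27) afterwards.

*Proof of (4).* Take $u=\min(u_{12},u_{23})$. By (28), both $M_u^1$ and $M_u^3$ are within $O(\lambda\sqrt\tau)$ of $\pm M_u^2$. Since $s_2$ is non-decreasing,

$$|C_{13}|\ge|Q_{13}(u)|-O(\lambda\tau)\ge s_2(u)-O(\lambda\tau)\ge\min(|C_{12}|,|C_{23}|)-O(\lambda\tau).\qquad∎$$

Suppose in addition that correlations are non-negative and decrease with time separation, as is assumed in [1,2]. For ordered times the reverse inequality is then automatic, and (4) becomes (1) to leading order.

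### 3.7 Fluctuation-dissipation relation

*Proof of (5).* Only the first chaos in (25) correlates with $Z^b$. By (15),

$$\mathcal M_{ab}=\int(1-s_a^2)\,dQ+O(\theta^{1/2}\tau^3)=C_{ab}-\tfrac13C_{ab}^3-\int(s_a^2-Q^2)\,dQ+O(\theta^{1/2}\tau^3).$$

Before $u_{ab}$, the last integrand is $O(\lambda\tau^2)$ by (28). After $u_{ab}$, integrate by parts and use (27). Both portions contribute $O(\lambda\tau^3)$. ∎

To compare with (2), insert the ultrametric *Ansatz* in the memory integral. It gives $\mathcal M=\int_0^C\chi(c)\,dc$. With $q=\tau+\tau^2+O(\tau^3)$, equation (2) reads $\chi(c)=1-c^2+O(\tau^3)$, whose integral is $C-C^3/3+O(\tau^4)$.

Equation (5) is therefore (2) in the form in which it enters the equation of motion. Its cubic term identifies the fluctuation-dissipation ratio as $x(c)=2c$.

## 4. Experiments and simulations

Some simulations after a quench indicate a persistent memory of the initial state [9]. Others give a fluctuation-dissipation plot that approaches Parisi's [8]. Part *i* shows that near the transition the energy cannot separate these scenarios below order $\tau^5$. Part *iii* identifies a quantity that can: if the limiting $\Delta$ after a quench is $o(\tau^5)$, then (4) and (5) hold there with vanishing relative error.

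The theorem also bears on temperature shifts. Applying (4) to the labels $(a,b,a)$ under slow cooling gives

$$|C_{ab}|\le\min(q_a,q_b)+o(\tau).$$

Cauchy–Schwarz alone gives only $\sqrt{q_aq_b}$. To leading order, cooling thus cannot amplify the magnetisation pattern frozen at the higher temperature, and the additional frozen magnetisation is orthogonal to it. This agrees with the picture of temperature cycling in [26], where cooling creates new correlation scales.

## 5. Conclusion

Near the transition, the hierarchical structure of the slowly cooled SK model follows from the microscopic dynamics. Local equilibrium fixes the energy up to $O(\tau^5)$. The second law, integrated along the cooling, then fixes the free energy up to $O(\tau^6)$, and that accuracy forces ultrametricity.

The result has definite limits. It is asymptotic in $\tau$, concerns time-averaged correlations at quiet times, and gives no explicit cooling rate. It controls the response through the memory integral rather than pointwise. We have not proved that correlations are positive or monotone, or that they decay to zero at fixed temperature. For the instantaneous quench, (4) and (5) remain conditional on the fifth-order term of the free energy.
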